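# Kastanas games beyond semiselectivity and the exact strength of local Ramsey theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Prisco, Mijares and Uzcátegui characterized when each player wins Kastanas's game on a semiselective coideal. We extend the characterization to all coideals with σ-distributive quotient, and show in a precise sense that this class is optimal. We then find the exact consistency strength of the determinacy of these games for payoff sets in $L(\mathbb R)$. It equals the strength of "every set of reals in $L(\mathbb R)$ is $\mathcal H$-Ramsey for every semiselective $\mathcal H$", and it is strictly above a weakly compact cardinal. This answers their question negatively and corrects their theorem on the Lévy collapse.

## 1. Introduction

We work in ZFC. A *coideal* is a nonempty family $\mathcal H$ of infinite subsets of $\omega$ whose complement $\mathcal I$ is an ideal. For finite $a$, write $A/a$ for the part of $A$ above $a$. Put
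$$\mathcal H{\restriction}A=\{B\in\mathcal H:B\subseteq A\},\qquad [a,E]=\{a\cup x:x\in[E/a]^\omega\}.$$
A set is *homogeneous* for $X\subseteq[\omega]^\omega$ if it is contained in $X$ or disjoint from $X$. The set $X$ is *$\mathcal H$-Ramsey* if for all $a$ and $A\in\mathcal H$, some $[a,E]$ with $E\in\mathcal H{\restriction}A$ is homogeneous. The coideal is *semiselective* if for all $A\in\mathcal H$ and all dense open sets $D_n$ of $(\mathcal H,\subseteq)$, some $E\in\mathcal H{\restriction}A$ satisfies $E/n\in D_n$ for every $n\in E$.

In the game $G_{\mathcal H}(a,A,X)$, player I starts with $A_0\in\mathcal H{\restriction}A$. Player II answers $A_k$ with $n_k\in A_k/a$ and $B_k\in\mathcal H{\restriction}(A_k/n_k)$, and I continues with $A_{k+1}\in\mathcal H{\restriction}B_k$. Player I wins if the *outcome* $a\cup\{n_k:k\in\omega\}$ lies in $X$. Call $X$ *$\mathcal H$-determined* if these games are determined for all $a$ and $A\in\mathcal H$.

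### Previous results

Extending Kastanas [Ka] and Matet [Mt], Di Prisco, Mijares and Uzcátegui [DMU, Theorem 3.3] proved that $\mathcal H$ is semiselective if and only if the $\mathcal H$-determined sets are exactly the $\mathcal H$-Ramsey sets. Later work [CD, Yu] carries Kastanas's theorem to other Ramsey spaces. Arbitrary ultrafilters have a separate Ramsey theory, due to Louveau [Lo].

For semiselective $\mathcal H$, analytic sets are $\mathcal H$-Ramsey [Fa]. If there is a supercompact cardinal, so are all sets of reals in $L(\mathbb R)$ (Todorcevic; see [Fa, DMN]). For selective coideals, collapsing a Mahlo cardinal gives the same conclusion [Ma], and this is optimal in the presence of CH [Ei]. An inaccessible suffices for the selective coideals that belong to Solovay's model [NN].

Theorem 5.2 of [DMU] asserts that the Lévy collapse of a weakly compact cardinal suffices for all semiselective coideals, and the authors ask whether a Mahlo cardinal would do. Analogous assertions for other spaces appear in [DMN] and, from a Mahlo cardinal, in [CDM].

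### New results

Write $B\le C$ if $B\setminus C\in\mathcal I$. Call $\mathcal H$ *distributive* if $(\mathcal H,\le)$, equivalently $\mathcal P(\omega)/\mathcal I$, is σ-distributive. This class contains the semiselective coideals, all nonprincipal ultrafilters, and the coideals of all $F_\sigma$ ideals and of $\mathrm{Fin}\times\mathrm{Fin}$. By contrast, the coideal of a tall analytic ideal is never semiselective [Fa].

For $E\in\mathcal H$ and $J=(J_n)\in\mathcal I^\omega$, define the *cube*
$$[a,E,J]=\{a\cup\{n_0<n_1<\cdots\}: n_k\in E/a\text{ and }n_{k+1}\notin J_{n_k}\text{ for all }k\}.$$
Call $X$ *almost $\mathcal H$-Ramsey* if for all $a$ and $A\in\mathcal H$, some cube $[a,E,J]$ with $E\in\mathcal H{\restriction}A$ is homogeneous. For semiselective coideals this is the $\mathcal H$-Ramsey property (Remark 2.3). For ultrafilters it is Louveau's property.

**Theorem A.** *Let $\mathcal H$ be a coideal.*

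1. *Suppose $\mathcal H$ is distributive. Then I has a winning strategy in $G_{\mathcal H}(a,A,X)$ iff $[a,E,J]\subseteq X$ for some $E\in\mathcal H{\restriction}A$ and some $J$. Player II has one iff for every $A'\in\mathcal H{\restriction}A$ there are $E\in\mathcal H{\restriction}A'$ and $J$ with $[a,E,J]\cap X=\emptyset$. Consequently,*
$$\text{the }\mathcal H\text{-determined sets are exactly the almost }\mathcal H\text{-Ramsey sets.}\tag{$*$}$$
2. *If $\mathrm{cov}(\mathcal M)=\mathfrak c$, then $(*)$ implies that $\mathcal H$ is distributive. In ZFC, $\mathcal H$ is distributive iff $(*)$ holds for $\mathcal H$ in every σ-closed forcing extension.*

I do not know whether the first assertion of (2) holds without its cardinal hypothesis.

The next theorem needs a large cardinal notion. *Formulas over $\lambda$* are built from $\top$ and "$\nu\in Y_i$" (for $\nu<\lambda$, $i<\omega$) using $\neg$, $\exists Y_i$ and $\bigwedge_{\nu<\lambda}$. For $\alpha\le\lambda$ and an assignment $v:\omega\to\mathcal P(\alpha)$, define $\alpha\models\varphi[v]$ by letting quantifiers range over subsets of $\alpha$ and truncating every conjunction to $\nu<\alpha$.

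Call $\lambda$ *greatly indescribable* if it is inaccessible and every sentence true at $\lambda$ is true at stationarily many inaccessible $\alpha<\lambda$. This is a variant of being $\Pi^1_\xi$-indescribable for all $\xi<\lambda^+$ [SW, Co]. We use only the definition just given.

Conjunctions simulate first-order quantifiers, so these formulas include all second-order formulas with relations on $\lambda$ as parameters. In the other direction, a formula is a well-founded labelled subtree of $\lambda^{<\omega}$, and its truth is expressed by one universal quantifier over satisfaction predicates. Thus
$$\Pi^2_1\text{-indescribable}\ \Rightarrow\ \text{greatly indescribable}\ \Rightarrow\ \Pi^1_n\text{-indescribable for all }n.$$

**Theorem B.** *The following are equiconsistent over ZFC.*

- (a) *There is a greatly indescribable cardinal.*
- (b) *CH holds, and every $X\subseteq[\omega]^\omega$ in $L(\mathbb R)$ is $\mathcal H$-determined for every distributive $\mathcal H$.*
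- (c) *Every $X\subseteq[\omega]^\omega$ in $L(\mathbb R)$ is $\mathcal H$-Ramsey for every semiselective $\mathcal H$.*
- (d) *Every lightface $\Sigma^1_2$ set is $\mathcal H$-Ramsey for every semiselective $\mathcal H$.*

*Moreover, (d) implies that $\omega_1$ is greatly indescribable in $L$.*

So (c) has strictly greater consistency strength than a weakly compact cardinal. In fact, Theorem 5.2 of [DMU] fails over the ground model $L$.

**Theorem C.** *Let $\lambda$ be any inaccessible cardinal of $L$, and let $G$ be $\mathrm{Col}(\omega,{<}\lambda)$-generic over $L$. In $L[G]$ there is a lightface $\Sigma^1_2$ semiselective coideal $\mathcal K$ that is not $\mathcal K$-Ramsey.*

The gap in [DMU] is the step that finds a member of $\mathcal H$ generic over an intermediate model $V[G_\kappa]$. Dense subsets of $\mathcal H\cap V[G_\kappa]$ need not be predense in $\mathcal H$.

Our counterexample uses Jensen–Solovay reshaping [JS], and is in the spirit of the constructions in [Ei, CDH]. Fernandes [Fe] obtains higher indescribability in $L$ from the failure of amenable $C$-sequences, a principle related to Lemma 3.2. Our upper bound builds on the methods of Solovay, Mathias and Louveau.

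## 2. Proof of Theorem A

**Lemma 2.1.** *Let $T$ be a nonempty tree of increasing finite sequences from $\omega/a$, and put $S_s=\{n:s^\frown n\in T\}$. Suppose $B\in\mathcal H$ and $B\le S_s$ for all $s\in T$. Then there is a cube $[a,E,J]$ with $E\subseteq S_\emptyset$ whose members all have the form $a\cup\operatorname{ran}x$, with $x$ a branch of $T$.*

*Proof.* Take $E=B\cap S_\emptyset$. Let $J_n$ be the union of the sets $E\setminus S_s$ over the finitely many $s\in T$ ending in $n$. ∎

If $\mathcal H$ is distributive and $U$ is $(\mathcal H,\le)$-generic, then $V[U]$ has no new countable sequences of elements of $V$. By density, $U$ is then a nonprincipal ultrafilter in $V[U]$.

**Lemma 2.2.** *Let $\mathcal H$ be distributive and let $\sigma$ be a strategy in $G_{\mathcal H}(a,A,X)$. If $\sigma$ is for I, let $A'$ be its first move. If $\sigma$ is for II, let $A'\in\mathcal H{\restriction}A$ be arbitrary. Then some cube $[a,E,J]$ with $E\subseteq A'$ consists of outcomes of runs following $\sigma$.*

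*Proof.* Let $U$ be generic with $A'\in U$. In $V[U]$ we build a tree $T$ with successor sets $S_s\in U$. For each $s\in T$ we also choose a position $p_s$ following $\sigma$ in which the integers played are $s$. The positions extend one another along $T$.

Suppose $\sigma$ is for I. We arrange that $p_s$ ends with a move $A_s\in U$ of I, starting with $A_\emptyset=A'$. Put $S_s=A_s/a$. For $n\in S_s$, the replies of $\sigma$ to the moves $(n,B)$ form a dense set below $A_s$. One of them lies in $U$, and this gives $p_{s^\frown n}$.

Suppose $\sigma$ is for II. We arrange that the last set $B_s$ played in $p_s$ lies in $U$, where $p_\emptyset$ is empty and $B_\emptyset=A'$. Let $S_s$ be the set of $n$ such that, after $p_s$, the strategy answers some move of I by a pair $(n,B)$ with $B\in U$. Such a round gives $p_{s^\frown n}$.

We check that $S_s\in U$ in this case. Otherwise $F=B_s\setminus S_s$ belongs to $U$, and hence to $V$. The sets that $\sigma$ plays in reply to moves in $\mathcal H{\restriction}F$ are dense below $F$, so one lies in $U$. The accompanying integer belongs to $F\cap S_s$, a contradiction.

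In either case the countable system $(p_s,S_s)_{s\in T}$ belongs to $V$. Some $B\in\mathcal H$ forces all the sets $S_s$ into the generic filter. Then $B\le S_s$, since otherwise $B\setminus S_s$ would force the opposite. Apply Lemma 2.1 in $V$. Each branch $x$ gives a run $\bigcup_kp_{x\restriction k}$. ∎

*Proof of A(1).* Lemma 2.2 gives both forward implications.

If $[a,E,J]\subseteq X$ with $E\subseteq A$, then I wins by playing $E$ and thereafter $B_k\setminus J_{n_k}$. If the condition for II holds, she chooses a cube $[a,E,J]$ disjoint from $X$ with $E\subseteq A_0$. She plays inside $E$ and removes $J_{n_k}$ from each $B_k$, which wins.

It follows that determined sets are almost Ramsey. Conversely, if $X$ is almost Ramsey and the condition for I fails, then the condition for II holds. ∎

*Proof of A(2).* Assume $\mathrm{cov}(\mathcal M)=\mathfrak c$ and that $\mathcal H$ is not distributive. Fix $A\in\mathcal H$ and dense open sets $D_n$ of $(\mathcal H,\le)$ whose intersection has no member below $A$.

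List the cubes $[\emptyset,E_\xi,J^\xi]$ with $E_\xi\subseteq A$, for $\xi<\mathfrak c$, and choose $k_\xi$ with $E_\xi\notin D_{k_\xi}$. List $\mathcal H\times\omega$ as $(B_\xi,m_\xi)_{\xi<\mathfrak c}$. We choose $C_\xi\subseteq B_\xi$ in $D_{m_\xi}$, and $z_\xi$ in the $\xi$th cube, so that
$$z_\xi\not\subseteq^*C_\eta\quad\text{whenever }k_\xi=m_\eta .$$

At stage $\xi$, Baire category gives a set splitting every earlier $z_\eta$. Choose $C_\xi$ inside that set or inside its complement. Next, if $\eta\le\xi$ and $m_\eta=k_\xi$, then $E_\xi\setminus C_\eta\in\mathcal H$. Hence $\{z:z\subseteq^*C_\eta\}$ is meager in the $\xi$th cube, which is homeomorphic to $\omega^\omega$. Choose $z_\xi$ outside these fewer than $\mathfrak c$ meager sets.

Let $X$ be the complement of $\{z_\xi:\xi<\mathfrak c\}$. Player I wins every game for $X$ by playing, in round $n$, some $C_\eta$ with $m_\eta=n$. No listed cube is contained in $X$. None is disjoint from $X$ either, since in $G_{\mathcal H}(\emptyset,E_\xi,X)$ player II can keep the outcome in the $\xi$th cube. So $(*)$ fails.

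Finally, a σ-closed poset stays σ-closed after forcing with a distributive $\mathcal H$. The product therefore adds no $\omega$-sequences, and $\mathcal H$ stays distributive in every σ-closed extension. Non-distributivity clearly persists too, and some σ-closed extension satisfies CH. ∎

**Remark 2.3 (recovering [DMU, Theorem 3.3]).** Let $\mathcal H$ be semiselective. A diagonalization of a decreasing sequence of $\le$-dense open sets lies in all of them, so $\mathcal H$ is distributive. Diagonalizing the sets $\{B\in\mathcal H:B\cap J_n=\emptyset\}$ shows that each cube $[a,E,J]$ contains some $[a,E']$ with $E'\in\mathcal H{\restriction}E$. So $(*)$ says that determined equals $\mathcal H$-Ramsey.

For the converse, let $D_n$ be dense open in $(\mathcal H,\subseteq)$. Let $X$ consist of those $x$ such that, for all but finitely many $n\in x$, the set $x/n$ is contained in a member of $D_n$. Player I always wins by playing $A_{k+1}\in D_{n_k}$. So if $X$ is $\mathcal H$-Ramsey, each $A\in\mathcal H$ contains some $E\in\mathcal H\cap X$. A tail of $E$ is a diagonalization.

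## 3. Reshaping coideals

A *letter* is a triple $u=(i,j,f)\in2\times3\times\omega^\omega$, and $j$ is its *marker*. A sequence $p$ of letters of countable length $|p|$ is *reshaped* if every $\xi\le|p|$ is countable in $L[p{\restriction}\xi]$. Here sequences are coded canonically by sets of ordinals.

Let $\mathbb T$ be the tree of reshaped sequences, regarded as a forcing. For $A\subseteq\omega_1$, let $\mathbb T_A$ consist of those $p\in\mathbb T$ whose $\xi$th letter has $i=1$ exactly when $\xi\in A$. In each of these trees, a node can be extended by one letter with any $f$. It can also be extended to any larger countable length $\beta$ with any prescribed markers: let the first new $f$ code a well-ordering of type at least $\beta$.

For $u=(i,j,f)$, let $z_u$ be the set of codes of the triples $(i,j,f{\restriction}k)$, using a recursive coding by even numbers. The sets $z_u$ are almost disjoint. Define infinite sets $x_p\in L[p]$ by recursion.

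- Put $x_\emptyset=\omega$.
- Given $x_p$ and $u=(i,j,f)$, take the elements of $x_p$ whose index in its increasing enumeration lies in $z_u$. Keep those where $f$ is even if there are infinitely many, and otherwise those where $f$ is odd. Thin the result greedily so that $f(m)<n$ whenever $m<n$ both remain. This is $x_{p^\frown u}$.
- At limits, let $x_p$ be the $<_{L[p]}$-least infinite set almost contained in every $x_{p\restriction\xi}$, $\xi<|p|$. It exists because the recursion is absolute and $|p|$ is countable in $L[p]$.

If $q$ extends $p$, then $x_q\subseteq^*x_p$. If $p$ and $q$ are incomparable, then $x_p\cap x_q$ is finite. Put
$$\mathcal K(T)=\{B\subseteq\omega:\exists p\in T\ \ x_p\subseteq^*B\},\qquad\mathcal K=\mathcal K(\mathbb T).$$

The set $\mathcal K$ is $\Sigma^1_2$. Indeed, $B\in\mathcal K$ iff some countable transitive model of a suitable finite fragment of ZFC contains $B$ and a sequence $p$, and satisfies "$p$ is reshaped and $x_p\subseteq^*B$". Such a model is correct, because it computes initial segments of the models $L[p{\restriction}\xi]$ and of their well-orderings.

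**Lemma 3.1.** *Let $T$ be $\mathbb T$ or some $\mathbb T_A$. Then $\mathcal K(T)$ is a coideal, and $\mathcal K$ is not $\mathcal K(T)$-Ramsey. If $T$ is σ-distributive, then $\mathcal K(T)$ is semiselective.*

*Proof.* Suppose $x_p\subseteq^*B\cup C$. Extend $p$ by a letter with $f=\chi_B$. The resulting set is almost contained in $B$ or in $C$. So $\mathcal K(T)$ is a coideal.

Now let $x_p\subseteq^*B$ with $p\in T$. Then $B\in\mathcal K$. Let $y$ consist of the odd-indexed elements of $x_p$ that lie in $B$. If $x_q\subseteq^*y$, then $q$ is comparable with $p$, and by extending $q$ we may assume that it extends some $p^\frown u$. This is impossible, as $x_{p^\frown u}\cap y=\emptyset$. So $y\notin\mathcal K$, and $[\emptyset,B]$ is not homogeneous.

Finally, assume $T$ is σ-distributive and let $D_n$ be dense open in $(\mathcal K(T),\subseteq)$. Each set $\{q\in T:\exists C\in D_n\ x_q\subseteq^*C\}$ is open. It is also dense, since $x_r\subseteq^*C\subseteq x_q$ makes $r$ comparable with $q$. So there are $q\supseteq p$ and $C_n\in D_n$ with $x_q\subseteq^*C_n$ for all $n$.

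Extend $q$ by a letter $u$ whose $f$ satisfies $x_q\setminus C_n\subseteq f(n)$. Then $E=x_{q^\frown u}\cap B$ lies in $\mathcal K(T)$, and $E/n\subseteq C_n$ for all $n\in E$. ∎

*Proof of Theorem C.* It suffices to show that $\mathbb T$ is σ-distributive in $L[G]$. The collapse is $\lambda$-cc, so the ordinals of $L$-cofinality $\omega$ remain stationary in $\lambda=\omega_1$.

Given $p$ and dense open sets $D_n$, take a countable $M\prec H(\theta)$ containing them, such that $\alpha=M\cap\omega_1$ has $L$-cofinality $\omega$. Build an increasing sequence of nodes $p_n\in M\cap D_n$ extending $p$, with lengths cofinal in $\alpha$. Let $q$ be its union. In $L[q]$, all ordinals below $\alpha$ are countable and $\alpha$ has cofinality $\omega$. So $\alpha$ is countable there, and $q\in\mathbb T\cap\bigcap_nD_n$. ∎

**Lemma 3.2.** *Assume (d). For every $A\subseteq\omega_1$ there is a club $F\subseteq\omega_1$ such that for each $\alpha\in F$:*

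1. *$(F\cap\alpha)\setminus c$ is bounded in $\alpha$ for every club $c\subseteq\alpha$ in $L[A\cap\alpha]$;*
2. *$\alpha$ is regular and uncountable in $L[A\cap\alpha]$.*

*Proof.* By Lemma 3.1, $\mathbb T_A$ is not σ-distributive. Fix $p_0$ and dense open sets $D_n$ such that no extension of $p_0$ lies in all of them. Take a continuous $\in$-chain, of length $\omega_1$, of countable elementary submodels containing these objects and $A$. Index it as $(M_\delta)_{\delta\in F_0}$, where $M_\delta\cap\omega_1=\delta$.

Suppose $c\in L[A\cap\alpha]$ is club in $\alpha$ and $(F_0\cap\alpha)\setminus c$ is unbounded in $\alpha$. Fix a cofinal sequence $(\alpha_n)$ in $\alpha$ and a real $w\in2^\omega$ coding a well-ordering of type $\alpha$. We build nodes $p_n$, each in some $M_\delta$ with $\delta<\alpha$.

Given $p_n\in M_\delta$, let $\xi_n=\min(c\setminus|p_n|)$. Choose $\delta'\in(F_0\cap\alpha)\setminus c$ above $\delta$, $\xi_n$ and $\alpha_n$. Since $c$ is closed, $\gamma=\sup(c\cap\delta')<\delta'$. Inside $M_{\delta'}$, extend $p_n$ past $\gamma$ and $\alpha_n$, with marker $1+w(n)$ at $\xi_n$ and marker $0$ at the other new positions. Then extend further, inside $M_{\delta'}$, to $p_{n+1}\in D_n$. This second extension uses no position in $c$.

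The union $q$ of the $p_n$ has length $\alpha$, and $L[q]$ contains $A\cap\alpha$, hence $c$. The nonzero markers on $c\setminus|p_0|$ spell out $w$. So $\alpha$ is countable in $L[q]$, and $q\in\bigcap_nD_n$, a contradiction.

Thus (1) holds for $F_0$. Let $F=\{\alpha\in F_0:\operatorname{otp}(F_0\cap\alpha)=\alpha\}$. For $\alpha\in F$, every club of $\alpha$ in $L[A\cap\alpha]$ contains a tail of $F_0\cap\alpha$, and so has order type $\alpha$. This gives (2). ∎

## 4. The lower bound

Assume (d) and put $\lambda=\omega_1$. In this section formulas and assignments are constructible, and $\models$ is computed in $L$. For an assignment $v$ of subsets of $\alpha$, put $v_\gamma(i)=v(i)\cap\gamma$. Say that $\gamma<\alpha$ *reflects* $\varphi[v]$ if
$$\gamma\models\varphi[v_\gamma]\iff\alpha\models\varphi[v].$$

**Proposition 4.1.** *For every formula $\varphi$ over $\lambda$ there are $A_\varphi\subseteq\lambda$ and a club $C_\varphi\subseteq\lambda$ with the following property. For every $\alpha\in C_\varphi\cup\{\lambda\}$, the model $L[A_\varphi\cap\alpha]$ satisfies: $\alpha$ is regular and uncountable, and for every assignment $v$ at $\alpha$, club many $\gamma<\alpha$ reflect $\varphi[v]$.*

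*Proof.* We use induction on $\varphi$. Once $A_\varphi$ is chosen, Lemma 3.2(2) lets us secure regularity by thinning $C_\varphi$. Atomic formulas and negations are immediate.

For $\bigwedge_\nu\varphi_\nu$, let $A_\varphi$ code the sets $A_{\varphi_\nu}$ by Gödel pairing. Take $C_\varphi$ inside the diagonal intersection of the $C_{\varphi_\nu}$, consisting of ordinals closed under pairing. In $L[A_\varphi\cap\alpha]$, take the diagonal intersection of clubs reflecting $\varphi_\nu[v]$, for $\nu<\alpha$. A tail of it reflects the conjunction.

Now let $\varphi=\exists Y\psi$. Let $F\subseteq C_\psi$ be a club as in Lemma 3.2 for $A_\psi$. Let $A_\varphi$ code $A_\psi$ and $F$ on the even and odd ordinals, and let $C_\varphi$ consist of limit points of $F$. Fix $\alpha$ and $v$.

If $\alpha\models\varphi[v]$, apply the induction hypothesis to a witness. So assume $\alpha\models\neg\varphi[v]$, and suppose towards a contradiction that
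$$S=\{\delta\in F\cap\alpha:\delta\models\varphi[v_\delta]\}$$
is stationary in $L[A_\varphi\cap\alpha]$.

For any $\delta<\alpha$ with $\delta\models\varphi[v_\delta]$, let $Y_\delta$ be the $<_L$-least witness. Let $N_\delta$ be the least level of $L$ that satisfies $\mathrm{ZF}^-$ and contains $t_\delta=(\delta,v_\delta,Y_\delta)$. By condensation and minimality, every element of $N_\delta$ is definable there from $t_\delta$ and ordinals below $\delta$.

For two such ordinals $\gamma<\delta$, write $\gamma\lhd\delta$ if there is an elementary embedding $N_\gamma\to N_\delta$ that fixes all ordinals below $\gamma$ and sends $t_\gamma$ to $t_\delta$. Such an embedding is determined by its action on these parameters. So it is unique, and both it and the relation $\lhd$ belong to $L$.

*Claim. For $\delta\in S$, the set $\{\gamma:\gamma\lhd\delta\}$ contains a club of $\delta$ in $L[A_\psi\cap\delta]$.*

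Work in that model, with $\theta$ large. Club many $\gamma<\delta$ have the form $N\cap\delta$, where $N\prec H(\theta)$ contains $\psi$ and $t_\delta$. By the induction hypothesis at $\delta$, such a $\gamma$ reflects $\psi[v_\delta,Y]$ for every constructible $Y\subseteq\delta$ in $N$. In particular, $Y_\delta\cap\gamma$ is a witness at $\gamma$.

The structure $N\cap N_\delta$ collapses to a level of $L$. So every subset of $\gamma$ that is $<_L$-below $Y_\delta\cap\gamma$ has the form $Y\cap\gamma$, where $Y\in N$ is a subset of $\delta$ and $Y<_LY_\delta$. It is therefore not a witness. Hence $Y_\gamma=Y_\delta\cap\gamma$. The minimality of $N_\delta$ is a first-order property, so the collapse is $N_\gamma$. This proves the claim.

By Lemma 3.2(1), for each $\delta\in S$ there is a bound below $\delta$ above which all $\gamma\in F\cap\delta$ satisfy $\gamma\lhd\delta$. Fodor's lemma in $L[A_\varphi\cap\alpha]$ gives a stationary $S'\subseteq S$ such that $\gamma\lhd\delta$ for all $\gamma<\delta$ in $S'$.

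The corresponding embeddings commute, by uniqueness. Their direct limit is well-founded, since $\alpha$ has uncountable cofinality in this model. So it is a level of $L$. The common image of the $Y_\delta$ is thus a constructible set $Y\subseteq\alpha$ with $Y\cap\delta=Y_\delta$ for all $\delta\in S'$.

Now $\alpha\models\neg\psi[v,Y]$. By induction this reflects on a club belonging to $L[A_\psi\cap\alpha]\subseteq L[A_\varphi\cap\alpha]$. That club meets $S'$, a contradiction. ∎

By Lemma 3.2(2), club many ordinals below $\lambda$ are regular in $L$. So $\lambda$ and club many smaller ordinals are inaccessible in $L$. Proposition 4.1 at $\alpha=\lambda$ now shows that $\lambda$ is greatly indescribable in $L$.

## 5. The upper bound

Let $\lambda$ be greatly indescribable. It remains so in $L$, since "$Y\in L$" is uniformly second-order over inaccessibles and quantifiers can be restricted to it. So assume $V=L$. Let $W=V[G]$ be a $\mathrm{Col}(\omega,{<}\lambda)$-extension. It satisfies GCH. We force (b) over $W$ without adding reals.

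### Two lemmas

Say that $R\subseteq(\xi+1)\times H(\kappa^+)$ is *defined by recursion from $z$* if, for some first-order formula $\theta$ and all $\eta\le\xi$,
$$(\eta,x)\in R\iff(H(\kappa^+),\in,R{\restriction}\eta)\models\theta(\eta,x,z).$$
Here $\xi<\kappa^+$ and $z\in H(\kappa^+)$, and $R{\restriction}\eta$ is the part of $R$ with first coordinate below $\eta$.

**Lemma 5.1.** *In $W$, let $R\subseteq(\xi+1)\times H(\omega_2)$ be defined by recursion from $z$. Then there is $\alpha<\lambda$, inaccessible in $V$, such that the following hold with $\bar W=V[G{\restriction}\alpha]$.*

- *In $\bar W$ there are a predicate $\bar R$ and a transitive $M\prec(H(\omega_2)^{\bar W},\in,\bar R)$ of size $\alpha$.*
- *In $W$ there is an elementary $\pi:M\to(H(\omega_2)^W,\in,R)$ with $\pi{\restriction}\alpha=\mathrm{id}$, $\pi(\alpha)=\lambda$ and $z,\xi\in\operatorname{ran}\pi$.*

*Proof.* We first prove the corresponding statement in $V$, for $H(\alpha^+)$ and $H(\lambda^+)$.

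Take a transitive $N\prec(H(\lambda^+),\in,R)$ of size $\lambda$ containing $\lambda,z,\xi$, and a bijection $e:\lambda\to N$. Call an inaccessible $\alpha\le\lambda$ *suitable* if $e[\alpha]\prec N$ contains these parameters and $e[\alpha]\cap\lambda=\alpha$. Then $\lambda$ is suitable, as are all inaccessibles in some club. For suitable $\alpha$, let $c_\alpha$ be the transitive collapse map of $e[\alpha]$. Define $R^\alpha$ over $H(\alpha^+)$ by the same recursion, using $c_\alpha(z)$ and $c_\alpha(\xi)$.

Subsets of $\alpha$ code the elements of $H(\alpha^+)$, through pairing and Mostowski collapse. Being a code is uniformly second-order over $\alpha$, as are equality and membership between coded sets. So is "$Y$ codes $c_\alpha(e(i))$", using the parameter $\{(j,k):e(j)\in e(k)\}$.

By recursion on $\eta\le\xi$, we obtain formulas $\rho_\eta(Y)$ over $\lambda$ with the following meaning. At each suitable $\alpha$ with $\eta\in e[\alpha]$, the formula says that $Y$ codes some $x$ with $(c_\alpha(\eta),x)\in R^\alpha$. To get $\rho_\eta$, translate $\theta$ using codes, and translate its predicate, applied to codes $Z,Y$, as
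$$\bigvee_{i<\lambda,\ e(i)\in\eta}\bigl(Z\text{ codes }c_\alpha(e(i))\ \wedge\ \rho_{e(i)}(Y)\bigr).$$
Truncation at $\alpha$ makes $e(i)$ range over $e[\alpha]\cap\eta$, which $c_\alpha$ maps onto $c_\alpha(\eta)$. So the translation is correct.

In the same way, each first-order statement $\chi(e(i_1),\dots,e(i_k))$ has a translation. At suitable $\alpha>i_1,\dots,i_k$, it says that $(H(\alpha^+),\in,R^\alpha)$ satisfies $\chi$ of the collapsed parameters. Form the iterated conjunction, over $\chi,i_1,\dots,i_k$, of the translations of the statements true in $N$, putting $\top$ in the other places.

This sentence holds at $\lambda$, and hence at some suitable $\alpha<\lambda$. Then $M=\operatorname{ran}c_\alpha$ is elementary in $(H(\alpha^+),\in,R^\alpha)$, and $\pi=c_\alpha^{-1}$ is as required.

For the statement in $W$, choose a name $\dot z\in H(\lambda^+)$. Since the collapse belongs to $H(\lambda^+)$, the forcing theorem shows that the relation $p\Vdash(\eta,\dot x)\in\dot R$, for $\dot x\in H(\lambda^+)$, is defined by recursion from $(\dot z,\lambda)$. Apply the first part to this relation. The embedding sends $\mathrm{Col}(\omega,{<}\alpha)$ to $\mathrm{Col}(\omega,{<}\lambda)$ and fixes its conditions. It therefore lifts to $M[G{\restriction}\alpha]\prec H(\alpha^+)[G{\restriction}\alpha]$, with the interpreted predicates. ∎

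The next lemma is standard, but we include the proof.

**Lemma 5.2.** *Let $N\subseteq W$ be a generic extension of $V$ by a poset of size less than $\lambda$. Let $U\in N$ be a nonprincipal ultrafilter of $N$. Let $X$ be definable in $W$ from ordinals and a real of $N$. For each finite $a$, there is in $W$ a nonempty tree of increasing sequences from $\omega/a$, with all successor sets in $U$, such that $\{a\cup\operatorname{ran}x:x\text{ a branch}\}$ is homogeneous for $X$.*

*Proof.* In $N$, consider Laver forcing $\mathbb L_U$. Its conditions are trees of such sequences with a stem, all successor sets from the stem on being in $U$.

If $x\in W$ is $\mathbb L_U$-generic over $N$, then $W$ is a $\mathrm{Col}(\omega,{<}\lambda)$-extension of $N[x]$, by Solovay's factor lemma [So]. By homogeneity of the collapse, a single statement $\psi$ of the forcing language of $\mathbb L_U$ expresses "$a\cup\operatorname{ran}x\in X$" for all such $x$.

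Let $D\in N$ be dense open. Give rank $0$ to the stems of members of $D$. Give $s$ rank at most $\beta$ if $U$-many $s^\frown n$ have rank below $\beta$. Every $s$ is ranked. Otherwise its unranked extensions would yield a condition with no extension in $D$.

By induction on rank, each $s$ is the stem of a condition all of whose branches in $W$ are branches of members of $D$. When $D$ is the set of conditions deciding $\psi$, keep at each step only the successors giving the $U$-majority decision. This gives a condition $T^0$ with empty stem that decides $\psi$.

In $W$, list the dense open sets of $N$ as $(D_k)_{k<\omega}$. Choose a condition $T(s)$ with stem $s$ as above for $D_{|s|}$. The tree
$$\{s\in T^0: s\in T(s{\restriction}k)\text{ for all }k\le|s|\}$$
has successor sets in $U$. For each of its branches, the conditions having that branch form a filter that contains $T^0$ and meets every $D_k$. So all its branches are generic and agree about $\psi$. ∎

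### The forcing

Call $(\mathcal H,X,a)$ *bad* if $\mathcal H$ is a distributive coideal and no cube $[a,E,J]$ is homogeneous for $X$. If $\mathcal H$ is distributive and $a,A$ witness that $X$ is not almost $\mathcal H$-Ramsey, then $(\{B:B\cap A\in\mathcal H\},X,a)$ is bad. So by Theorem A it suffices to eliminate the bad triples with $X\in L(\mathbb R)$.

A sequence of members of $\mathcal H$ is *point-finite* if each $B\in\mathcal H$ is $\le$ only finitely many of its terms, counted with repetition. For each bad triple we add a dense sequence by point-finite approximations.

In $W$ we define posets $P_\eta$ for $\eta\le\omega_2$. At stage $\zeta$, bookkeeping supplies a nice $P_\zeta$-name $\dot{\mathcal H}_\zeta$ for a subset of $\mathcal P(\omega)^W$, a set $X_\zeta\subseteq[\omega]^\omega$ in $L(\mathbb R)$, and a finite set $a_\zeta$. Fix a real $t_\zeta$ such that $X_\zeta$ is definable in $W$ from $t_\zeta$ and ordinals.

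A condition $p\in P_\eta$ is a function with countable domain contained in $\eta$. Each value $p(\zeta)=(o^p_\zeta,\dot D^p_\zeta)$ consists of a sequence of subsets of $\omega$ of countable length, called the *stem*, and a nice $P_\zeta$-name for a subset of $\mathcal P(\omega)^W$. We require that $p{\restriction}\zeta$ belongs to $P_\zeta$ and forces:

> $(\dagger)$ The triple $(\dot{\mathcal H}_\zeta,X_\zeta,a_\zeta)$ is bad, $o^p_\zeta$ is a point-finite sequence in $\dot{\mathcal H}_\zeta$, and $\dot D^p_\zeta$ is dense open in $(\dot{\mathcal H}_\zeta,\le)$.

Put $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and the following hold for every $\zeta\in\operatorname{dom}p$:

- $o^q_\zeta$ end-extends $o^p_\zeta$;
- $q{\restriction}\zeta$ forces that $\dot D^q_\zeta\subseteq\dot D^p_\zeta$ and that all new terms of the stem lie in $\dot D^p_\zeta$.

Replacing $p{\restriction}\zeta$ by a stronger member of $P_\zeta$ gives an extension of $p$. So $P_\zeta$ is a complete suborder of $P_\eta$.

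Two conditions with equal stems on their common domain are compatible: intersect the dense open sets. By CH and the Δ-system lemma, each $P_\eta$ is $\omega_2$-cc. Inductively, all conditions and nice names belong to $H(\omega_2)$. These facts use only CH. Since also $2^{\omega_1}=\omega_2$, we can arrange the bookkeeping to list every triple $(\dot{\mathcal H},X,a)$ in which $\dot{\mathcal H}$ is a nice $P_{\omega_2}$-name.

**Lemma 5.3.** *Every $P_\xi$, $\xi\le\omega_2$, is σ-distributive.*

*Proof.* We use induction on $\xi$. The case $\xi=\omega_2$ follows from the chain condition. So let $\xi<\omega_2$, let $p\in P_\xi$, and let $(\mathcal A_n)$ be maximal antichains. We find $q\le p$ below a member of each.

**Reflection.** For $\zeta<\xi$, the poset $P_\zeta$ adds no reals, and every set of reals in its extension has a nice name in $H(\omega_2)$. Hence, for a fixed statement quantifying over reals and sets of reals, the forcing relation is definable over $(H(\omega_2),\in,P_\zeta,\le)$. So $(P_\eta,\le)_{\eta\le\xi}$ is defined by recursion from the bookkeeping below $\xi$.

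Apply Lemma 5.1, including $p$, $(\mathcal A_n)$ and $(t_\zeta)_{\zeta<\xi}$ in the parameter. Bars denote preimages under $\pi$. By elementarity and induction, $\bar R$ describes the same construction $(\bar P_\zeta)_{\zeta\le\bar\xi}$ carried out in the CH model $\bar W$, and its proper initial stages are σ-distributive there. By CH and transitivity, $M$ contains all reals and countable sequences of reals of $\bar W$, and $\pi$ fixes them.

**The condition $q$.** The dense subsets of $\bar P_{\bar\xi}$ in $\bar W$ form a countable family in $W$. Choose $g\in W$ containing $\bar p$ and generic over all of $\bar W$. Put $g_\zeta=g\cap\bar P_\zeta$.

Call $\zeta$ *active* if it lies in the domain of a member of $g\cap M$. For active $\zeta$, let $O_\zeta$ be the union of the stems $o^r_\zeta$ over all $r\in g$ with $\zeta\in\operatorname{dom}r$. Define $q$ on the countable set of $\pi$-images of active ordinals by $q(\pi(\zeta))=(O_\zeta,\dot D_\zeta)$, where $\dot D_\zeta$ is a nice name for
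$$\bigcap\{\pi(\dot D^r_\zeta):r\in g\cap M,\ \zeta\in\operatorname{dom}r\}.$$

We show by induction on $\eta\le\xi$ that $q{\restriction}\eta$ is a condition below $\pi(r){\restriction}\eta$ for every $r\in g\cap M$. This suffices, because $\bar p\in g\cap M$ and $g$ meets each $\bar{\mathcal A}_n\subseteq M$.

The assertion is checked coordinatewise, and $\operatorname{dom}\pi(r)=\pi[\operatorname{dom}r]$. So we need only pass from $\eta$ to $\eta+1$ when $\eta=\pi(\zeta)$ with $\zeta$ active. Let $\Gamma$ be $P_\eta$-generic over $W$ and contain $q{\restriction}\eta$. Then $\pi[g_\zeta\cap M]\subseteq\Gamma$, which gives a transfer principle:

> (T) A statement about reals and sets of reals, with nice names in $M$ as parameters, that holds in $\bar W[g_\zeta]$ also holds in $W[\Gamma]$ of the $\pi$-images of those names.

Indeed, some maximal antichain deciding the statement belongs to $M$, and is therefore a subset of $M$.

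Let $\mathcal H=\dot{\mathcal H}_\eta[\Gamma]$, and let $\bar{\mathcal H}$ be the coideal at coordinate $\zeta$ in $\bar W[g_\zeta]$, where it is distributive. By (T), $\bar{\mathcal H}=\mathcal H\cap\bar W$ and the triple $(\mathcal H,X_\eta,a_\eta)$ is bad. Also, each $\pi(\dot D^r_\zeta)[\Gamma]$ is dense open and contains all terms of $O_\zeta$ after $o^r_\zeta$. The intersection of these countably many sets is dense open, since $\mathcal H$ is distributive. It remains to show that $O_\zeta$ is point-finite in $\mathcal H$.

**Point-finiteness.** Suppose $B\in\mathcal H$ is $\le$ infinitely many terms of $O_\zeta$. Put
$$U=\{C\in\bar{\mathcal H}:B\le C\}.$$
This is a filter on $\bar{\mathcal H}$. We claim that it is generic over $\bar W[g_\zeta]$.

Let $D$ be a dense open subset of $\bar{\mathcal H}$ in that model. Since $g$ is generic over $\bar W$, some $r\in g$ has $\dot D^r_\zeta[g_\zeta]\subseteq D$. So all terms of $O_\zeta$ after $o^r_\zeta$ lie in $D$. Although $r$ need not belong to $M$, its stem $o^r_\zeta$ does, and by (T) that stem is point-finite in $\mathcal H$. So $B$ is $\le$ some later term, and $U$ meets $D$.

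The set $U$ belongs to $W$, because $\mathcal P(\omega)^{\bar W}$ is countable in $W$ and $P_\eta$ adds no reals. Thus $N=\bar W[g_\zeta][U]\subseteq W$ is an extension of $V$ by a forcing of size less than $\lambda$. As $\bar{\mathcal H}$ is distributive, $U$ is an ultrafilter of $N$. The real $t_\eta$ lies in the range of $\pi$, and hence in $\bar W$.

Lemma 5.2 gives a tree homogeneous for $X_\eta$ over $a_\eta$, with all successor sets in $U$. The set $B$ is $\le$ each of them. Lemma 2.1 then gives a homogeneous cube for $\mathcal H$, contradicting badness. ∎

### Completion of the proof of Theorem B

Let $\Gamma$ be $P_{\omega_2}$-generic over $W$. The extension has the same reals and the same $L(\mathbb R)$ as $W$, and it satisfies CH.

Suppose it contains a bad triple $(\mathcal H,X,a)$ with $X\in L(\mathbb R)$. This triple was listed at some stage $\eta$. It is already bad in $W[\Gamma\cap P_\eta]$, since the reals are the same and dense open subsets of $\mathcal H$ remain dense open. By density, $\eta$ lies in the domain of a member of $\Gamma$. Let $O$ be the union of the stems at $\eta$.

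For each $n$, the set
$$D_n=\{B\in\mathcal H:B\text{ is }\le\text{ at least }n\text{ terms of }O\}$$
is open. It is dense by genericity. To see this, take a condition $p$ forcing $B\in\dot{\mathcal H}_\eta$, with $\eta\in\operatorname{dom}p$. Strengthen $p{\restriction}\eta$ to decide some $C\le B$ in $\dot D^p_\eta$, and append $n$ copies of $C$ to the stem. Adding finitely many terms preserves $(\dagger)$.

Since $\mathcal H$ is distributive, some $B$ lies in every $D_n$. Let $p$ force this, with $\eta\in\operatorname{dom}p$. For each $n$, consider the conditions $q\le p$ such that $q{\restriction}\eta$ forces that $B\in\dot{\mathcal H}_\eta$ and that $B$ is $\le$ at least $n$ terms of $o^q_\eta$. They form a dense open set below $p$. By Lemma 5.3, one condition lies in all these sets, and it violates $(\dagger)$.

So (b) holds in $W[\Gamma]$. Theorem A and Remark 2.3 give (b)⇒(c), and (c)⇒(d) is immediate. By Section 4, (d) implies that (a) holds in $L$. ∎
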